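\documentclass[12pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\vs}[1]{\langle #1 \rangle}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\claim}[1]{\medskip\noindent\textbf{Claim #1.}}

\begin{document}

\title{Exact and Rescaled Growth of Iterated Sumsets in Abelian Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Eliahou and Mazumdar characterized the sequences $(|hA|)_{h\ge0}$ arising in abelian semigroups by Macaulay's inequalities between consecutive terms, and asked for the analog in abelian groups. We prove that no exact theorem of this kind exists. The sequences arising in abelian groups cannot be defined by conditions involving boundedly many terms each, and recognizing their initial segments is NP-complete. We also prove that if $h$ may be rescaled by an absolute constant, then these sequences are characterized by a condition on three consecutive terms.
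\end{abstract}

\section{Introduction}

For a nonempty finite subset $A$ of an abelian semigroup, let $hA$ be the set of all sums of $h$ elements of $A$. We call $(|hA|)_{h\ge0}$, with $|0A|=1$, the \emph{growth sequence} of $A$. It is eventually polynomial, by a theorem of Khovanskii~\cite{Kh}. Eliahou and Mazumdar~\cite{EM1,EM2} determined exactly which sequences occur, in terms of Macaulay's operation $a\mapsto a^{\vs h}$ recalled in Section~\ref{sec background}.

\begin{theorem}[Eliahou--Mazumdar]\label{thm EM}
A sequence $(d_h)_{h\ge0}$ of positive integers with $d_0=1$ is the growth sequence of a subset of an abelian semigroup if and only if $d_{h+1}\le d_h^{\vs h}$ for all $h\ge1$.
\end{theorem}

The paper~\cite{EM2} ends with the problem of characterizing the growth sequences of subsets of abelian \emph{groups}. We call these \emph{group sequences}. Nathanson~\cite{Na} posed similar problems in $\Z$. Kravitz~\cite{Kr} and Fox, Kravitz and Zhang~\cite{FKZ} showed that finitely many differences $|hA|-|hA'|$ can be prescribed. Rajagopal~\cite{Ra} found the possible values of a single term for large $A\subset\Z$ of given size, and Han and Zhong~\cite{HZ} found the extremal eventual growth in $\Z$ under a doubling constraint.

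We answer the question of~\cite{EM2} in two parts. The first and main part says that Theorem~\ref{thm EM} has no exact analog in groups.

\begin{itemize}
\item For every $r\ge3$, there is a sequence which is not a group sequence, but becomes one when any one of $r$ specified terms is increased by $1$ (Theorem~\ref{thm nonlocal}). So no system of conditions, each involving a bounded number of terms, characterizes group sequences.
\item Deciding whether a list $(d_0,\dots,d_H)$, written in unary, begins a group sequence is NP-complete (Theorem~\ref{thm NP}). For semigroups, Theorem~\ref{thm EM} decides this in polynomial time.
\end{itemize}
Both statements come from a family of sequences for which we solve the problem exactly, the answer being a bin packing condition (Theorem~\ref{thm main}).

\begin{example}\label{ex intro}
Let $d_0=1$ and, for $h\ge1$, let
\begin{align*}
d_h={}&29^4\left(\tbinom{h+2}2-3\right)+\min(h+1,29)\\
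&+48776\big(\min(h,3)+\min(h,26)\big)+\sum_a\min(h,a),
\end{align*}
where $a$ runs through the list $4,4,6,8,10,12,14$. This sequence occurs in an abelian semigroup and in no abelian group. Adding $1$ to any one of $d_5,d_9,d_{13}$ turns it into a group sequence.
\end{example}

The second part says that an analog does exist at a coarser resolution. Set $\delta_h=h(d_h-d_{h-1})/d_{h-1}$. Up to replacing $h$ by $Ch$, where $C$ is an absolute constant, the group sequences are precisely those satisfying
\begin{equation}\label{rule}
0\le\delta_{h+1}\le\lfloor\delta_h\rfloor\qquad\text{for all }h\ge1.
\end{equation}
This is Theorem~\ref{thm rescaled}. Growth is classified up to such a rescaling in the work of Bell and Zelmanov~\cite{BZ} on noncommutative semigroups. The closest results for groups are due to Breuillard and Tointon~\cite{BT}, Tao~\cite{Ta}, and Tessera and Tointon~\cite{TT}. In an arbitrary group, they show that polynomial growth of a symmetric set at one large scale forces bounded doubling and piecewise monomial growth at all larger scales, with constants depending on the degree. Our statement is confined to abelian groups. In return, it covers all sets and all $h$ with a single constant, and it has a converse.

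\smallskip
Section~\ref{sec background} collects the classical results that we use. Section~\ref{sec rescaled} proves the characterization up to rescaling. Section~\ref{sec main}, which can be read independently of it, treats the exact problem. Section~\ref{sec conclusion} says what remains open.

\section{Background}\label{sec background}

\subsection{Binomial coefficients}

For integers $r,h\ge0$, we write
$$
b_r(h)=\binom{h+r}{r}=\prod_{i=1}^h\Big(1+\frac ri\Big)=\prod_{j=1}^r\Big(1+\frac hj\Big).
$$
If $r,h\ge1$, then $(1+r/h)^h\le b_r(h)\le(e(1+r/h))^h$, and likewise with $r,h$ exchanged.

Given $h\ge1$, each integer $a\ge0$ is uniquely of the form $\sum_{j=1}^h\binom{a_j}j$ with $a_h>\dots>a_1\ge0$, and one sets $a^{\vs h}=\sum_{j=1}^h\binom{a_j+1}{j+1}$. Hence, for integers $\epsilon_0\ge\dots\ge\epsilon_{s-1}\ge0$,
\begin{equation}\label{gotzrep}
p(h)=\sum_{i=0}^{s-1}\binom{h-i+\epsilon_i}{h-i}\quad\text{satisfies}\quad p(h+1)=p(h)^{\vs h}\ \text{ for all }h\ge s.
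\end{equation}

\subsection{The theorems of Macaulay and Gotzmann}

\begin{theorem}[see {\cite[Sections 4.2 and 4.3]{BH}}]\label{thm gotzmann}
Let $J$ be a graded ideal in a standard graded polynomial ring over a field, and let $R=\oplus_hR_h$ be the quotient. Then $\dim R_{h+1}\le(\dim R_h)^{\vs h}$ for all $h\ge1$. If $J$ is generated in degrees at most $t$ and equality holds for $h=t$, then equality holds for all $h\ge t$.
\end{theorem}

\subsection{Sumset estimates}

We distinguish the sumset $kX$ from the dilate $k\cdot X=\{kx\mid x\in X\}$. The following results of Pl\"unnecke, Ruzsa and Kneser can be found in~\cite{TV}.

\begin{theorem}\label{thm tools}
Let $X,Y$ be nonempty finite subsets of an abelian group.
\begin{enumerate}
\item[(a)] If $|2X|\le K|X|$, then $|iX-jX|\le K^{i+j}|X|$ for all $i,j\ge0$.
\item[(b)] $Y$ is covered by at most $|Y+X|/|X|$ translates of $X-X$.
\item[(c)] $|X-X|\,|X|\le|2X|^2$.
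\item[(d)] If $|2X|<\frac32|X|$, then $2X$ is a coset of a subgroup.
\end{enumerate}
\end{theorem}

By (d), we have $|2hA|\ge\min(\frac32|hA|,\ \sup_k|kA|)$ for $h\ge1$. So constant factors can be traded for rescalings:
\begin{equation}\label{absorb}
x\le\sup_k|kA|\ \text{ and }\ x\le(3/2)^j|hA|\quad\Longrightarrow\quad x\le|2^jhA|.
\end{equation}

\section{A Characterization up to Rescaling}\label{sec rescaled}

In this section, logarithms are in base $2$ and all implied constants are absolute. A \emph{scale} is one of the integers $1,2,4,8,\dots$

\subsection{Admissible sequences}

\begin{definition}
A sequence $(d_h)_{h\ge0}$ of positive reals is \emph{admissible} if $d_0=1$ and the numbers $\delta_h$ defined by $d_h/d_{h-1}=1+\delta_h/h$ satisfy~\eqref{rule}.
\end{definition}

\begin{lemma}\label{lem envelope}
If $c_0,c_1,\ldots\in[1,\infty]$ have minimum $1$, then $d_h=\min_rc_rb_r(h)$ is admissible. Conversely, if $(d_h)$ is admissible, $h\ge1$ and $r=\lfloor\delta_h\rfloor$, then $d_k/b_r(k)$ is largest at $k=h$.
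\end{lemma}

\begin{proof}
Recall that $b_r(k)/b_r(k-1)=1+r/k$. The sequence $\min_rc_rb_r(h)$ is nondecreasing, and if $r$ attains the minimum at $h$, then $\delta_h\ge r\ge\delta_{h+1}$. For the converse, note that $\delta_k\ge r$ for $k\le h$ and $\delta_k\le r$ for $k>h$.
\end{proof}

\begin{theorem}\label{thm rescaled}
There is an absolute integer constant $C$ with the following properties.
\begin{enumerate}
\item[(i)] For every nonempty finite subset $A$ of an abelian group, there is an admissible sequence of integers with $|hA|\le d_h\le|ChA|$ for all $h\ge0$.
\item[(ii)] For every admissible sequence of integers, there is a finite subset $A$ of some $\Z^r$ or of a finite cyclic group with $d_h\le|hA|\le d_{Ch}$ for all $h\ge0$.
\end{enumerate}
\end{theorem}

The next three subsections prove (i). We fix $A$ in an abelian group $G$, and set
$$
S=A-A,\quad S_k=kS,\quad f(k)=\log|kA|,\quad g(k)=\log|S_k|,
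$$
and $D(k)=f(2k)-f(k)$. Let $\nu(l,k)$ be the least number of translates of $S_k$ covering $S_l$.

\subsection{Approximate division}

Let $H$ be a scale and let $n\ge1$ be an integer with $D(H)\le n$. Set
$$
\sigma=n/H,\qquad q=2^{\lceil10\sigma\rceil+3},\qquad s=16qH,\qquad E=640qn.
$$
Parts (a) and (b) of Theorem~\ref{thm tools}, with $X=HA$, give
\begin{equation}\label{cover}
\log\nu(w,H)\le(2\lceil w/H\rceil+1)n\le5\sigma w\qquad(w\ge H).
\end{equation}
The pigeonhole argument below is a form of Beck's partial coloring method~\cite{Be}.

\begin{lemma}\label{lem division}
For all scales $T$ and all integers $m\ge1$, we have $S_{mTs}\subseteq T\cdot S_{2ms}+S_{Ts}$.
\end{lemma}

\begin{proof}
Let $x_1,\dots,x_k\in S$ with $k\ge qH$, and let $w=\lfloor k/q\rfloor$. Form $w$ disjoint groups of $q$ indices, and consider the $q^w$ ways of picking one index from each group. By~\eqref{cover}, at least $q^w2^{-5\sigma w}>2^wq^{w/2}$ of the resulting sums lie in one translate of $S_H$. At most $2^wq^{w/2}$ choices agree with a given one in at least $w/2$ groups. So two choices with sums in that translate differ in more than $w/2$ groups. Deleting their common indices leaves disjoint sets $I,J$ with $|I|=|J|>w/2$ and $\sum_Jx_i-\sum_Ix_i\in S_{2H}$. Thus
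$$
\sum_{i\in I\cup J}x_i\in2\cdot S_{|I|}+S_{2H},\qquad|I\cup J|\ge w+1>k/q.
$$
Repeat with the remaining terms until fewer than $qH$ are left. If $k=2^jqH$ with $j\ge1$, this takes at most $qj$ rounds. Hence
$$
S_{2^jqH}\subseteq2\cdot S_{2^{j-1}qH}+S_{(2j+1)qH}.
$$
Let $T=2^t$, and apply this for $j=t+5,\dots,6$ in turn. Since $\sum_{u=1}^t2^{t-u}(2u+11)\le15T$, we get $S_{2Ts}\subseteq T\cdot S_{2s}+S_{Ts}$. The lemma follows by induction on $m$.
\end{proof}

\begin{proposition}\label{prop doubling}
For all scales $k\ge H$, we have
$$
g(2k)-g(k)\le E,\qquad0\le g(k)-f(k)\le2E,\qquad D(k)\le3E.
$$
For all scales $k\ge s$ and $T$, we have $g(T^2k)+g(k)\le2g(Tk)+4E$.
\end{proposition}

\begin{proof}
Dilating a covering of $S_{2l}$ by $T$ and using Lemma~\ref{lem division}, we get
\begin{equation}\label{shift}
\nu(Tl,2Tk)\le\nu(2l,k)\qquad\text{for all scales }T\text{ and }k,l\ge s.
\end{equation}
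In particular $\nu(4Ts,2Ts)\le\nu(8s,s)$. So $\nu(2k,k)\le\nu(8s,H)\le2^E$ for every scale $k\ge H$, which gives the first inequality.

Theorem~\ref{thm tools}(a) gives $g(H)-f(H)\le2n$. Theorem~\ref{thm tools}(c) gives $2f(2k)\ge g(k)+f(k)$, whence $g(2k)-f(2k)\le E+\frac12(g(k)-f(k))$. The second inequality follows by induction, and the third follows from the first two.

Finally, \eqref{shift} and Theorem~\ref{thm tools}(b) yield
$$
\nu(T^2k,4Tk)\le\nu(2Tk,2k)\le|S_{4Tk}|/|S_k|.
$$
Thus $g(T^2k)\le2g(4Tk)-g(k)\le2g(Tk)-g(k)+4E$.
\end{proof}

\subsection{Integer slopes}

We now assume in addition that $n\le H$. Then $q\le2^{13}$, so $s=O(H)$ and $E=O(n)$. Set $\psi(j)=g(2^jH)$ for $j\ge0$. The next proof uses truncated presentations, as in~\cite{TT}, and a Fourier argument of the kind used by Green and Ruzsa~\cite{GR}.

\begin{lemma}\label{lem slopes}
For each integer $0\le\rho\le E$, there is $\tau\in\{1,2,\dots,\infty\}$ such that
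\begin{align}
\psi(j)-\psi(i)&\ge(\rho+1)(j-i)-O(n)&&\text{for }0\le i\le j<\tau,\label{lower}\\
\psi(j)-\psi(i)&\le\rho(j-i)+O(n)&&\text{for }\tau+O(n)\le i\le j.\label{upper}
\end{align}
\end{lemma}

\begin{proof}
For a scale $\lambda$, let $G_\lambda$ be the abelian group with generators $\bar x$ for $x\in S$, subject to the relations $\sum m_x\bar x=0$ such that $\sum|m_x|\le\lambda$ and $\sum m_xx=0$ in $G$. Let $\|\cdot\|$ be its word length. The natural map $G_\lambda\to G$ sends the ball of radius $k$ onto $S_k$, bijectively if $k\le\lambda/2$. Let $\tau$ be the least $j\ge1$ such that $G_{2^{j+1}H}$ has rank at most $\rho$, or $\infty$ if there is none.

Consider a homomorphism $\pi\colon G_\lambda\to\R^m$ whose image spans $\R^m$. Let $|\cdot|$ be the norm whose unit ball is the convex hull of the vectors $\pm\pi(\bar x)$, so that $|\pi(y)|\le\|y\|$. By Carath\'eodory's theorem, each $v\in\R^m$ is a nonnegative combination of at most $m$ of these vectors, with coefficient sum $|v|$. Rounding the coefficients down gives $\tilde v\in G_\lambda$ with
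\begin{equation}\label{round}
\|\tilde v\|\le|v|,\qquad|\pi(\tilde v)-v|\le m.
\end{equation}

To prove~\eqref{lower}, let $i<j<\tau$, and set $k=2^iH$, $l=2^jH$ and $\lambda=2l$. We may take $m=\rho+1$. By comparing volumes, the ball of radius $l/2$ in $\R^m$ contains at least $(l/(4k+4m))^m$ points $v$ at mutual distances greater than $2k+2m$. The balls of radius $k$ around the corresponding $\tilde v$ are disjoint and lie in the ball of radius $l$. Hence $|S_l|\ge(l/(4k+4m))^m|S_k|$. As $m=O(n)$ and $n\le k$, this is~\eqref{lower}.

To prove~\eqref{upper}, let $\lambda=2^{\tau+1}H$, and let $m\le\rho$ be the rank of $G_\lambda$. Choose generators $y_1,\dots,y_m$ among the $\bar x$ maximizing $|\det(\pi(y_1),\dots,\pi(y_m))|$. By Cramer's rule, the coordinates of any $v$ in this basis are at most $|v|$ in absolute value. The group $\Gamma=G_\lambda/\vs{y_1,\dots,y_m}$ is finite.

\claim{1} Every element of $\Gamma$ has word length at most $P$, for some $P=2^{O(n)}\lambda$.

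Let $X$ be the ball of radius $\lambda/2$ in $\Gamma$, and let $\kappa=2^{5E}$. The ball of radius $\lambda/4$ in $G_\lambda$ has doubling at most $2^E$. By Theorem~\ref{thm tools}(a) and (b), the ball of radius $\lambda$ is covered by $\kappa$ translates of the ball of radius $\lambda/2$. This covering passes to $\Gamma$, so $|2X|\le\kappa|X|$ and $|tX|\le t^\kappa|X|$ for all $t\ge1$.

Let $\gamma\colon\Gamma\to\R/\Z$ be a nonzero character. Suppose that every $\gamma(\bar x)$ lifts to a real number of absolute value less than $1/\lambda$. These lifts satisfy the defining relations of $G_\lambda$, so they define a homomorphism $G_\lambda\to\R$. It vanishes on the $y_i$ and is therefore zero, a contradiction. Hence some $\gamma(\bar x)$ is at distance at least $1/\lambda$ from $0$. A suitable multiple $z\in X$ of $\bar x$ then has $\gamma(z)$ at distance at least $1/4$ from $0$.

Let $\mu$ be the uniform probability measure on $2X$. Since $1_{2X}\ge\frac12(1_X+1_{X+z})$, we have
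$$
|\hat\mu(\gamma)|\le1-(1-2^{-1/2})|X|/|2X|\le1-1/(4\kappa).
$$
The Cauchy--Schwarz inequality and Parseval's identity give
$$
\frac1{|2tX|}\le\|\mu^{*t}\|_2^2\le\frac1{|\Gamma|}+\frac{e^{-(t-1)/(2\kappa)}}{|2X|}.
$$
For $t=\kappa^3$ we have $(2t)^\kappa e^{-(t-1)/(2\kappa)}<1/2$. Thus $|2tX|>|\Gamma|/2$, and so $4tX=\Gamma$. This proves the claim.

\medskip
Consequently, each $y\in G_\lambda$ equals $y'+\sum m_iy_i$ with $\|y'\|\le P$ and $|m_i|\le|\pi(y)|+P$. So $\|y\|\le P+m(|\pi(y)|+P)$. Applying this to $y-\tilde v$, where $v=\pi(y)$, we get from~\eqref{round} that
$$
\|y\|\le|\pi(y)|+P',\qquad\text{where }P'=P+m(m+P)=2^{O(n)}\lambda.
$$
Let $l\ge k\ge2P'$. In the ball of radius $l$ of $G_\lambda$, take a maximal set of points whose images under $\pi$ are at mutual distances greater than $k/2$. It has at most $(5l/k)^m$ points, and the balls of radius $k$ around them cover the ball of radius $l$. Passing to $G$ gives $|S_l|\le(5l/k)^m|S_k|$, which is~\eqref{upper}.
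\end{proof}

\begin{proposition}\label{prop support}
Assume that $D(H)\le n\le H$. For each scale $K\ge H$, there is an integer $\rho\ge0$ such that
\begin{equation}\label{support}
f(l)\le f(K)+\rho\log(l/K)+O(n)
\end{equation}
for all scales $l\ge H$.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop doubling}, we may replace $f$ by $g$. Since $s=O(H)$, the same proposition gives
$$
\psi(i+2t)+\psi(i)\le2\psi(i+t)+O(n)\qquad\text{for all }i,t\ge0.
$$
Subtract from $\psi$ its chord over an interval, and let $-U$ be the minimum of the difference on that interval. Apply the last inequality with the minimum point as midpoint and the nearer endpoint as one end. We get $-U\le-2U+O(n)$, so $U=O(n)$. Hence the least concave majorant of $\psi$ exceeds $\psi$ by $O(n)$. Its slopes lie in $[0,E]$. Writing $K=2^JH$, we obtain a real $\mu\in[0,E]$ with
\begin{equation}\label{realslope}
\psi(j)\le\psi(J)+\mu(j-J)+O(n)\qquad(j\ge0).
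\end{equation}

Let $\tau$ be given by Lemma~\ref{lem slopes} for $\lfloor\mu\rfloor$. If $J$ lies in the range of~\eqref{upper}, take $\rho=\lfloor\mu\rfloor$, and use~\eqref{realslope} for $j\le J$ and~\eqref{upper} for $j\ge J$. Otherwise, take $\rho=\lfloor\mu\rfloor+1$ and set $i=\min(J,\tau-1)$, so that $J-i=O(n)$. Then~\eqref{realslope} gives the required bound for $j\ge i$, and~\eqref{lower} extends it to $j<i$.
\end{proof}

\subsection{Necessity}

\begin{proposition}\label{prop binomial}
There is an absolute scale $M$ with the following property. For each scale $h$, there is an integer $r\ge0$ such that
$$
f(k)-\log b_r(k)\le f(2Mh)-\log b_r(h)+O(1)\qquad\text{for all }k\ge0.
$$
\end{proposition}

\begin{proof}
We shall choose a small constant $\varepsilon>0$, and then $M\ge1/\varepsilon$ large in terms of $\varepsilon$. The implied constants below depend on neither. Let $K=Mh$, and let $n$ be the least scale with $n\ge D(K)$.

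\smallskip
$\bullet$ Assume first that $n>\varepsilon K$. Then $n>1$, so $D(K)>n/2$. Apply Proposition~\ref{prop doubling} with $H=K$ and $\sigma=n/K$. Let $k_0$ be the least scale with $k_0\ge\max(K,6E)$, and let $r=k_0\lceil4^\sigma\rceil=2^{O(1+\sigma)}K$. We show that
$$
f(2k)\le f(K)+\log b_r(k)\qquad\text{for all scales }k\ge K.
$$
For $k\le k_0$, Theorem~\ref{thm tools}(a) gives $f(2k)-f(K)\le2\sigma k\le k\log(r/k)$, as required. For $k\ge k_0$, we pass from $k$ to $2k$ using
$$
\log\frac{b_r(2k)}{b_r(k)}\ge k\log\Big(1+\frac r{2k}\Big)\ge\min(k,r/2)\ge3E\ge D(2k).
$$
By monotonicity, it follows that $f(k)\le f(K)+\log b_r(k)$ for all $k\ge0$. Since $\sigma>\varepsilon$, for $M$ large we have
$$
\log b_r(h)=O\big(h(1+\sigma+\log M)\big)\le\sigma Mh/2<f(2K)-f(K).
$$
This settles the first case.

\smallskip
$\bullet$ Assume now that $n\le\varepsilon K$. Set $C_1=2^{24}$. By Proposition~\ref{prop doubling}, for every scale $l$ and every integer $n'\ge1$,
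\begin{equation}\label{quasi}
D(l)\le n'\le l\quad\Longrightarrow\quad D(l')\le C_1n'\text{ for all scales }l'\ge l.
\end{equation}
Let $n_1=C_1n$, which is at most $K$ if $\varepsilon$ is small. Let $H\le K$ be the least scale with $D(H)\le n_1\le H$. Proposition~\ref{prop support} provides $\rho$ satisfying~\eqref{support} for all scales $l\ge H$. We now adjust $\rho$.

Lowering $\rho$ preserves~\eqref{support} for $l\le K$, while~\eqref{quasi} gives $D(l)\le n_1$ for all scales $l\ge K$. So we may assume $\rho\le n_1$. As $D(l)>n_1$ for scales $n_1\le l<H$, inequality~\eqref{support} then holds for all scales $l\ge n_1$.

Raising $\rho$ preserves~\eqref{support} for $l\ge K$. If $n\ge2C_1$, then $D(K)>n/2$, so~\eqref{quasi} gives $D(l)>n/(2C_1)$ for all scales $n_1\le l\le K$. We may then raise $\rho$ to $n/(2C_1)$ if it is smaller. Thus we may also assume $n=O(\rho+1)$.

Given $k\ge0$, let $l$ be the least scale with $l\ge\max(k,n_1)$. Since $\rho\le n_1\le K$ and $n_1^\rho/\rho!\le e^{n_1}$, we have
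$$
\frac{b_\rho(k)}{b_\rho(K)}=\prod_{j=1}^\rho\frac{k+j}{K+j}\ge\frac{\max(k^\rho,\rho!)}{(2K)^\rho}\ge2^{-O(n)}(l/K)^\rho.
$$
Together with $f(k)\le f(l)$ and~\eqref{support}, this gives an absolute constant $C_2$ such that
$$
f(k)-\log b_\rho(k)\le f(K)-\log b_\rho(K)+C_2(\rho+1).
$$
Finally, for $\varepsilon$ small we have
$$
b_\rho(K)/b_\rho(h)\ge(K/(h+\rho))^\rho\ge(2C_1\varepsilon)^{-\rho}\ge2^{C_2\rho}.
$$
So $r=\rho$ has the required property.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm rescaled}(i)]
Set $c_r=\lceil\sup_k|kA|/b_r(k)\rceil\in[1,\infty]$ and $d_h=\min_rc_rb_r(h)$. We have $c_{|A|-1}=1$, so $(d_h)$ is an admissible sequence of integers by Lemma~\ref{lem envelope}. Clearly $|hA|\le d_h\le c_0=\sup_k|kA|$. Proposition~\ref{prop binomial} gives $d_h=O(|2MhA|)$ for scales $h$, hence $d_h=O(|4MhA|)$ for all $h$. We conclude by~\eqref{absorb}.
\end{proof}

\subsection{Sufficiency}

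The sets are built from mixed radix expansions. Take a finite list of digits, each with a finite radix and each declared \emph{wide} or \emph{narrow}. Add $r\ge1$ narrow digits of infinite radix. The finite digits, followed by the first infinite one, expand each element of $\N$ uniquely. The other infinite digits serve as further coordinates, so digit strings correspond to the elements of $\N^r$.

The \emph{cost} of a string is the number of its nonzero wide digits plus the sum of its narrow digits. Let $A\subset\N^r$ be the set of elements of cost at most $1$. Adding an element of $A$ raises the cost by at most $1$, because a digit that overflows decreases and passes a carry of $1$ to the next digit. Hence $hA$ is exactly the set of elements of cost at most $h$.

\begin{lemma}\label{lem box}
Let $a,h\ge1$. Given $a$ narrow digits, each of radix at least $6(1+h/a)$, at least $b_a(h)$ choices of these digits have cost at most $6h$.
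\end{lemma}

\begin{proof}
If $h\le a$, then $b_a(h)\le\binom{2a}h$, and it suffices to read in base $4$ the binary words of length $2a$ with $h$ ones. If $h>a$, let each digit take all values below $\lceil6h/a\rceil$. This gives at least $(6h/a)^a\ge(e(1+h/a))^a$ choices.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm rescaled}(ii)]
Assume first that $\delta_h\ge1$ for all $h$. In this case we shall not use that the $d_h$ are integers.

Set $c_r=\sup_kd_k/b_r(k)$. Let $t_0$ be the least scale with $\lfloor\delta_{t_0}\rfloor\le t_0/100$. For $\beta\ge0$, let $t_\beta=2^\beta t_0$ and $\rho_\beta=\lfloor\delta_{t_\beta}\rfloor$. The $\rho_\beta$ decrease to a limit $\rho_\infty\ge1$, and Lemma~\ref{lem envelope} gives
\begin{equation}\label{contact}
d_{t_\beta}=c_{\rho_\beta}b_{\rho_\beta}(t_\beta).
\end{equation}
Write $[x]$ for the largest scale not exceeding $x$, and set $\gamma_\beta=[c_{\rho_\beta}]$. We use the following digits.
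\begin{itemize}
\item There are $t_0$ wide digits, whose radices are defined by $p_1\cdots p_i=[\min(d_i,c_{\rho_0})]$. Their product is $\gamma_0$, and $p_i\le2d_i/d_{i-1}$.
\item For each $\beta$, there is a block of $n_\beta=\rho_\beta-\rho_{\beta+1}$ narrow digits. Their radices are scales within a factor $2$ of one another, with product $\gamma_{\beta+1}/\gamma_\beta$.
\item There are $\rho_\infty$ infinite digits.
\end{itemize}
If $n_\beta>0$, then~\eqref{contact} shows that $c_{\rho_{\beta+1}}/c_{\rho_\beta}$ lies between the values of $b_{\rho_\beta}/b_{\rho_{\beta+1}}$ at $t_\beta$ and at $t_{\beta+1}$. So it lies between $(t_\beta/\rho_\beta)^{n_\beta}$ and $b_{n_\beta}(2t_\beta)$. Hence each radix in block $\beta$ lies between $t_\beta/(4\rho_\beta)$ and $4e(1+2t_\beta/n_\beta)$, and these radices sum to at most $22t_\beta$. The wide digits and the blocks before $\beta$ can therefore be filled in $\gamma_\beta$ ways, each of cost at most $22t_\beta$. There remain $\rho_\beta$ narrow digits.

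\claim{1} We have $d_h\le2|2200hA|$ for all $h\ge1$.

Let $\beta$ be least with $t_\beta\ge48h$, and let $a=\rho_\beta$. The remaining $a$ narrow digits have radices at least $t_\beta/(4a)\ge6(1+h/a)$, so Lemma~\ref{lem box} applies to them. If $\beta\ge1$, then $t_\beta<96h$, and we obtain $\gamma_\beta b_a(h)$ strings of cost at most $2200h$. If $\beta=0$, we also fill the first $h$ wide digits freely, and obtain $[\min(d_h,c_a)]\,b_a(h)$ strings of cost at most $7h$. Both numbers are at least $d_h/2$, since $d_h\le c_ab_a(h)$.

\claim{2} For a large enough absolute even constant $L$, we have $|hA|\le d_{Lh}$ for all $h\ge1$.

If $h\le t_\beta$, then $|hA|\le\gamma_\beta b_{\rho_\beta}(h)\le d_{t_\beta}$ by~\eqref{contact}. This settles the case $h\ge t_0/L$.

Otherwise, let $H=Lh/2<t_0/2$ and $v=1+\delta_H/H$. The minimality of $t_0$ gives $\delta_H>t_0/200$, so $v>1.01$ and $t_0\le200vH$. Moreover, $d_i/d_{i-1}\ge v$ for $i\le H$, and $d_i/d_{i-1}\le v$ for $i>H$. Hence
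$$
n'=\rho_0+\sum_{H<i\le t_0}(p_i-1)\le3vt_0\le600v^2H.
$$
Take $z=10^{-6}v^{-2}$, and weight each string by $z$ to the power of its cost. Since $1+p_iz\le(d_i/d_{i-1})v^{-1}e^{2vz}$ for $i\le H$, we get
$$
|hA|\le z^{-h}(1-z)^{-n'}\prod_{i\le H}(1+p_iz)\le z^{-h}d_H\big(v^{-1}e^{1202v^2z}\big)^H\le(10^6v^2)^hv^{-H/2}d_H.
$$
This is at most $d_H$ when $L$ is large, proving the claim.

\medskip
By the two claims and~\eqref{absorb}, the set $jA$ has the required property for a suitable absolute constant $j$.

Now assume that some $\delta_h$ is less than $1$. Then $(d_h)$ is eventually constant, with value $N$ say, and we may assume $N>1$. Let $h_0$ be the last index with $\delta_{h_0}\ge1$. Define an admissible sequence $(d'_h)$ by $\delta'_h=\max(\delta_h,1)$. Then $d_h=\min(d'_h,N)$ and $d_{h_0+1}=N$.

The construction above, applied to $(d'_h)$, gives $A'\subset\Z$ with $0,1\in A'$. Its largest element is the product of the finite radices, which is at most $\sup_kd'_k/(k+1)=d_{h_0}/(h_0+1)$. Let $A$ be the image of $A'$ in $\Z/N\Z$. Claim~2 gives $|hA|\le d_{Lh}$. For $h\le h_0+1$, we have $2200hA'\subseteq[0,2200N]$, so Claim~1 gives $d_h=O(|2200hA|)$. By monotonicity, this holds for all $h$. We conclude by~\eqref{absorb} as before.
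\end{proof}

\section{Main Result}\label{sec main}

We turn to the exact problem. The plan is to choose the polynomial part of a sequence so that it dictates the shape of every realization. The early terms then record a packing of numbers into cycles. The idea of stacking sets in independent fibers, and of reading the lengths of their gaps from the growth sequence, comes from~\cite{FKZ}. There it is used to construct sets. Here we must also show that no other construction is possible.

\subsection{Sets lying over a triangle}

Let $A_0,A_1,A_2$ be nonempty subsets of a finite abelian group $T$. Place them in $T\times\Z^2$ over the points $(0,0),(1,0),(0,1)$, respectively. The resulting set $A$ satisfies
\begin{equation}\label{fibers}
|hA|=\sum_{i+j+l=h}|iA_0+jA_1+lA_2|.
\end{equation}
We call these $\binom{h+2}2$ subsets of $T$ the \emph{fibers of degree $h$}. A fiber is \emph{full} if it equals $T$.

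\begin{lemma}\label{lem triangle}
Let $A$ be a finite subset of an abelian group with $|hA|=N\binom{h+2}2+O(1)$ as $h\to\infty$, where $N\ge1$. Then there are an abelian group $T$ of order $N$ and subsets $A_0,A_1,A_2\subseteq T$, each containing $0$, such that~\eqref{fibers} holds for all $h$.
\end{lemma}

\begin{proof}
We may assume that $A$ contains $0$ and generates the ambient group $G$. As the growth is quadratic, $G=T\times\Z^2$ with $T$ finite. Let $P$ be the convex hull of the projection of $A$ to $\Z^2$. Let $\alpha/2$ be its area and $\beta$ the number of lattice points on its boundary. Pick's formula gives $\beta\le\alpha+2$ and
\begin{equation}\label{pick}
|hA|\le|T|\,|hP\cap\Z^2|=|T|\big((\alpha h^2+\beta h)/2+1\big).
\end{equation}

The leading terms of the two sides agree, as in~\cite{Kh}. Indeed, cut $P$ into triangles whose vertices lift to $A$. Let $a,b,c\in A$ lift the vertices of such a triangle $\Delta$. The subgroup $\vs{b-a,c-a}$ has finite index in $G$, so for some fixed $j$ the set $jA$ meets all its cosets. Every element of $G$ is thus an element of $jA$ plus an integer combination of $a,b,c$ with coefficient sum $h-j$. The coefficients are nonnegative for all elements over $h\Delta$, except those within a bounded distance of its boundary. Hence $|hA|\ge|T|\alpha h^2/2-O(h)$.

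It follows that $N=|T|\alpha$. Comparing linear terms in~\eqref{pick} now gives $3\alpha\le\beta\le\alpha+2$. So $\alpha=1$ and $|T|=N$. Thus $P$ is a unimodular triangle, whose only lattice points are its vertices, and~\eqref{fibers} holds. Translating the sets $A_v$ separately does not affect this formula.
\end{proof}

Let $g\in T$ have order $B$, and let $Y\subseteq T$. The \emph{gap} at $y\in Y$ is the least $\gamma(y)\ge1$ with $y+\gamma(y)g\in Y$. In each coset of $\vs g$ that meets $Y$, the gaps sum to $B$. Moreover,
\begin{equation}\label{gaps}
|Y+(h-1)\{0,g\}|=\sum_{y\in Y}\min(h,\gamma(y))\qquad(h\ge1).
\end{equation}

\subsection{An exact criterion}

\begin{theorem}\label{thm main}
Let $B\ge5$ and $m\ge B^3$ be integers, and set $N=mB$. Let $a_1,\dots,a_n$ be integers with $2\le a_i\le B-3$ and $\sum a_i=2N$. Define $d_0=1$ and
\begin{equation}\label{family}
d_h=N\left(\binom{h+2}2-3\right)+\min(h+1,B)+\sum_{i=1}^n\min(h,a_i)\qquad(h\ge1).
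\end{equation}
Then $(d_h)$ is a group sequence if and only if the list $a_1,\dots,a_n$ can be split into classes each having sum $B$.
\end{theorem}

\begin{proof}
Suppose first that such a splitting exists. It has $2m$ classes. Let $T=\Z/B\Z\times\Z/m\Z$, $g=(1,0)$ and $A_0=\{0,g\}$. Assign one class to each pair $(v,y)$ with $v\in\{1,2\}$ and $y\in\Z/m\Z$. Let $A_v$ meet the coset $\Z/B\Z\times\{y\}$ in a set whose gaps are the members of that class. Rotate these $2m$ sets within their cosets, independently and uniformly at random.

Fix $(x,y)\in T$ and $v,w\in\{1,2\}$. There are at least $(m-2)/2$ disjoint pairs of distinct residues modulo $m$ with sum $y$. Each pair puts $(x,y)$ in $A_v+A_w$ with probability at least $1/B$, independently of the others. Since $m\ge B^3$ and $B\ge5$, we have
$$
3mB\,e^{-(m-2)/(2B)}<1.
$$
So for some choice of rotations, $2A_1=A_1+A_2=2A_2=T$. Then every fiber with $j+l\ge2$ is full. By~\eqref{gaps}, the three other fibers of degree $h\ge1$ have total size $\min(h+1,B)+\sum\min(h,a_i)$. Hence $|hA|=d_h$ for all $h$.

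\medskip
Conversely, suppose that $(d_h)$ is a group sequence. Let $T$ and $A_0,A_1,A_2$ be given by Lemma~\ref{lem triangle}. Denote by $t_h$ the sum of the numbers $N-|F|$ over all fibers $F$ of degree $h$. By~\eqref{fibers} and~\eqref{family},
\begin{equation}\label{deficit}
t_h=N-\min(h+1,B)\qquad\text{for }h\ge B-3.
\end{equation}

\claim{1} One of the sets $A_v$ generates a subgroup of order $B$.

Let $U_v$ be the subgroup generated by $A_v$, and let $h\ge3N$. Then $t_h=N-B$, so $0<t_h<N$. Each proper $U_v$ contributes at least $N/2$ to $t_h$, through the fiber $hA_v$. So at most one $U_v$ is proper.

Every fiber of degree $h$ involves some $A_v$ at least $N$ times, and is then a union of cosets of $U_v$. As $t_h>0$, exactly one $U_v$ is proper, say $U_0$. Every fiber of degree $h$, full or not, is thus a union of cosets of $U_0$. Hence $|U_0|$ divides $N-B$, and therefore divides $B$. On the other hand, the fiber $hA_0$ gives $N-|U_0|\le t_h=N-B$. So $|U_0|=B$, which proves the claim.

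\claim{2} We have $A_0=\{0,g\}$, where $g$ has order $B$.

By Claim~1, it suffices to exclude $|A_0|\ge3$. Assume that this holds. We have $t_{B-3}=N-B+2$ by~\eqref{deficit}, and the fiber $(B-3)A_0$ contributes at least $N-B$. So every other fiber of degree $B-3$ misses at most two elements of $T$. In particular, $|(B-3)A_v|\ge N-2>B-2$ for $v=1,2$, whence $|A_1|,|A_2|\ge3$.

Each fiber of degree $B-2$ with $j+l\ge1$ is the sum of some $A_v$ and a fiber of degree $B-3$ with $j+l\ge1$. It is thus the sum of a set with at least three elements and a set missing at most two, so it is full. Moreover, the sets $hA_0$ increase strictly until they reach $U_0$, so $|A_0|\ge3$ implies $(B-2)A_0=U_0$. Hence $t_{B-2}=N-B$. This contradicts~\eqref{deficit} and proves the claim.

\claim{3} Every fiber with $j+l\ge2$ is full.

Since $d_1=n+2$, Claim~2 gives $|A_1|+|A_2|=n$. So the fibers $2A_0$, $A_0+A_1$ and $A_0+A_2$ have total size at most $3+2n$. But $d_2=3N+3+2n$, because all $a_i\ge2$. Hence the fibers $2A_1$, $A_1+A_2$ and $2A_2$ are full, and the claim follows.

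\medskip
Comparing~\eqref{fibers} with~\eqref{family}, we now obtain
$$
|A_1+(h-1)A_0|+|A_2+(h-1)A_0|=\sum_{i=1}^n\min(h,a_i)\qquad(h\ge1).
$$
The function on the right determines the multiset of the $a_i$, through its second differences. By~\eqref{gaps}, the gaps of $A_1$ and of $A_2$ together form this multiset. Grouping the gaps of each set by cosets of $\vs g$ gives the required splitting.
\end{proof}

\subsection{No conditions on boundedly many terms}

\begin{theorem}\label{thm nonlocal}
For every $r\ge3$, there is an increasing sequence $(d_h)_{h\ge0}$ of positive integers which is not a group sequence, and which becomes a group sequence when any one of the $r$ terms $d_5,d_9,\dots,d_{4r+1}$ is increased by $1$.

Consequently, every condition that involves fewer than $r$ terms and holds for all group sequences also holds for $(d_h)$.
\end{theorem}

\begin{proof}
Let $B=2r^2+4r-1$ and $m=B^3$. Consider the list made of $2m-2$ copies of the pair $3,B-3$, together with the two sublists
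$$
2r-2,\ 4,\ 8,\ \dots,\ 4r\qquad\text{and}\qquad6,\ 10,\ \dots,\ 4r+2.
$$
These sublists have sums $B-1$ and $B+1$, and their entries lie between $4$ and $B-4$. Define $(d_h)$ by~\eqref{family}.

In a splitting into classes of sum $B$, each entry $B-3$ must be paired with an entry $3$. The remaining entries are even, while $B$ is odd. So no splitting exists, and $(d_h)$ is not a group sequence by Theorem~\ref{thm main}.

Now let $1\le i\le r$. Replace the entry $4i$ of the progression $4,8,\dots,4r$ and the entry $4i+2$ of the second sublist by $4i+1$ each. Both sublists then have sum $B$, so the new list defines a group sequence. This change increases $d_{4i+1}$ by $1$ and leaves all other terms unchanged.

Finally, a condition involving fewer than $r$ terms omits some $d_{4i+1}$. It therefore cannot distinguish $(d_h)$ from a group sequence.
\end{proof}

\begin{example}
The case $r=3$ is Example~\ref{ex intro}. Any two consecutive terms of that sequence occur, at the same places, in a group sequence. So it satisfies Macaulay's inequalities, and it occurs in a semigroup by Theorem~\ref{thm EM}.
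\end{example}

\subsection{NP-completeness}

We first show that, for the sequences~\eqref{family}, an initial segment of polynomial length already decides the question.

\begin{proposition}\label{prop persistence}
Let $(d_h)$ be as in Theorem~\ref{thm main}, and let $t=N^4$. If some subset $A$ of an abelian group satisfies $|hA|=d_h$ for all $h\le t+1$, then $(d_h)$ is a group sequence.
\end{proposition}

\begin{proof}
For $h\ge B$, we have $d_h=N\binom{h+2}2-N+B$ and $d_h-d_{h-1}=N(h+1)$. Set $u=\binom N2$. A direct computation shows that the first polynomial has the form~\eqref{gotzrep}, with $N$ values $\epsilon_i=2$, then $u$ values $\epsilon_i=1$, then
$$
2\binom{N+1}3+\binom u2-N+B
$$
values $\epsilon_i=0$. The second has that form with $N$ values $\epsilon_i=1$ and $u$ values $\epsilon_i=0$. In both cases there are at most $t$ summands. So both polynomials satisfy $p(h+1)=p(h)^{\vs h}$ for all $h\ge t$.

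Take the polynomial ring over a field with one variable $X_a$ for each $a\in A$. Let $J$ be generated by the differences of monomials of equal degree at most $t$ that represent the same sum. The quotient $R$ is the algebra of a graded commutative monoid $M=\bigsqcup_hM_h$, and $\dim R_h=|M_h|$. The natural map $M_h\to hA$ is onto for all $h$, and bijective for $h\le t$. It is also bijective for $h=t+1$, because
$$
d_{t+1}\le\dim R_{t+1}\le d_t^{\vs t}=d_{t+1}.
$$
By Theorem~\ref{thm gotzmann}, we have $\dim R_h=d_h$ for all $h$.

Let $a\in A$. Since $A$ lies in a group, multiplication by $X_a$ from $R_{h-1}$ to $R_h$ is injective for $h\le t+1$. So $R/X_aR$ has dimension $N(h+1)$ in degrees $h=t$ and $h=t+1$. By Theorem~\ref{thm gotzmann} applied to $J+(X_a)$, it has dimension $N(h+1)=d_h-d_{h-1}$ in every degree $h\ge t$. Hence multiplication by $X_a$ is injective in all degrees.

Thus $M$ is cancellative, and embeds in an abelian group. There the set $M_1$ has growth sequence $(d_h)$.
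\end{proof}

\begin{theorem}\label{thm NP}
The following problem is NP-complete: given positive integers $d_0=1,d_1,\dots,d_H$ in unary, decide whether some subset $A$ of some abelian group satisfies $|hA|=d_h$ for all $h\le H$.
\end{theorem}

\begin{proof}
We first check membership in NP. Let $k=d_1$, and let $e_1,\dots,e_k$ be the standard basis of $\Z^k$. A certificate lists, for each $h\le H$, exactly $d_h$ vectors of $\N^k$ with coordinate sum $h$. To each $i$ and each listed vector $u$ of sum $h<H$, it also assigns a listed vector $u'$ of sum $h+1$. Let $L$ be the lattice generated by all the vectors $u+e_i-u'$. The certificate is accepted if the listed vectors with equal coordinate sums are distinct modulo $L$. This can be tested in polynomial time~\cite{KB}.

If the certificate is accepted, then the image of $\{e_1,\dots,e_k\}$ in $\Z^k/L$ is a solution, by induction on $h$. Conversely, a solution $A$ yields a certificate, by choosing one representation of each element of each $hA$.

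For hardness, we use the problem 3-\textsc{Partition}. Its input is an integer $B$ and $3q$ integers strictly between $B/4$ and $B/2$, with sum $qB$. It asks whether these can be split into classes of sum $B$, and it is NP-complete for unary input~\cite{GJ}. After scaling, we may assume $B\ge16$.

Set $m=\max(B^3,q)$, and append $2m-q$ copies of the pair $3,B-3$ to the list. In any splitting, each $B-3$ must be paired with a $3$. So the new list can be split if and only if the original one can. Define $(d_h)$ by~\eqref{family}, and let $H=(mB)^4+1$. The list $d_0,\dots,d_H$ can be written in unary in polynomial time. By Theorem~\ref{thm main} and Proposition~\ref{prop persistence}, it is realized in an abelian group if and only if the splitting exists.
\end{proof}

\section{Concluding Remarks}\label{sec conclusion}

Theorem~\ref{thm nonlocal} rules out, unconditionally, any exact description of group sequences of the type given by Theorem~\ref{thm EM}. It also shows that the constant $C$ of Theorem~\ref{thm rescaled} cannot be $1$. The value of $C$ given by our proof is effective but very large, and we do not know the best one.

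Theorem~\ref{thm NP} rules out any polynomial time criterion for initial segments, unless $\mathrm P=\mathrm{NP}$. It holds equally for finite abelian groups, since reducing the free coordinates modulo a large integer preserves any given initial segment.

The proof of Theorem~\ref{thm main} relies on torsion, because the bins are cosets of a finite cyclic subgroup. It therefore says nothing about the exact problem for sets of integers.

\medskip
\noindent
\textbf{Problem.} Is it NP-hard to decide whether a list $(d_0,\dots,d_H)$ begins the growth sequence of a finite subset of $\Z$?

\end{document}
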